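# Limit theorems for shortest tours and spanning trees through long-range dependent points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the length of the shortest travelling salesman tour, and of the minimal spanning tree, through the first $n$ terms of a long-range dependent sequence in $\mathbb R^d$, $d\ge2$. We prove that the Beardwood–Halton–Hammersley theorem remains valid, and we derive limit distributions for subordinated Gaussian sequences. The main result is a reduction principle: throughout the long-memory regime, the centred length is asymptotically a partial sum of the variables $f(X_i)^{-1/d}$, where $f$ is the marginal density. Depending on the Hermite rank, the limit is normal or a multiple Wiener–Itô integral. For Gaussian and for uniform marginals the leading term vanishes. We then obtain a limit of Rosenblatt type and, under sufficiently strong dependence, a chi-squared limit. The proofs need neither locality of the optimal tour nor, except in the uniform case, a rate of convergence for its mean.

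## 1. Introduction

Let $X_1,\dots,X_n$ be consecutive terms of a stationary sequence of points in $\mathbb R^d$, $d\ge 2$, and let $\mathcal L_n$ be the length of the shortest closed tour visiting them. We ask how $\mathcal L_n$ grows and how it fluctuates when the sequence has long memory. All our results hold equally for the length of the minimal spanning tree.

For independent points with a boundedly supported law $\mu$, Beardwood, Halton and Hammersley (1959) showed that
$$
n^{-(1-1/d)}\,\mathcal L_n\longrightarrow\beta\int f(x)^{1-1/d}\,dx\qquad\text{almost surely}.\tag{1}
$$
Here $f$ is the density of the absolutely continuous part of $\mu$, and $\beta>0$ depends only on $d$. Steele (1988) proved (1), with another constant, for the spanning tree. Yukich (1998) presents the general theory.

The fluctuations for independent points have also been studied at length. An argument going back to Steele (1981) bounds the variance by $O(n^{1-2/d})$. Rhee and Talagrand (1989) and D'Achille, Mattesini and Trevisan (2026) prove concentration inequalities, and Chatterjee (2019) gives lower bounds. Central limit theorems for the spanning tree are due to Alexander (1996) and Kesten and Lee (1996). For the tour, the limit law is a notoriously hard question, because the effect of a single point is difficult to localize; see Su (2026) for recent work in the plane.

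Much less is known for dependent sequences. Arlotto and Steele (2016) construct a stationary ergodic sequence with uniform marginals for which (1) fails, and they point to the lack of an easily checked criterion for (1) under dependence. Their positive result for stationary processes, on so-called locally uniform processes, requires the variance of occupation counts to grow linearly, which excludes long memory. The limit theory for geometric statistics of dependent point processes, as in Błaszczyszyn, Yogeshwaran and Yukich (2026), rests on localization and on fast decay of correlations. We know of no limit distribution for the tour through a dependent sequence.

In this paper we address both questions for long-range dependent data. We show that (1) holds for every sequence that is conditionally independent, with absolutely continuous conditional laws, given an ergodic process. For subordinated Gaussian sequences with long memory we prove that
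$$
\mathcal L_n-\ell_n\approx\beta\,\frac{d-1}{d}\,n^{-1/d}\sum_{i=1}^n\Big(f(X_i)^{-1/d}-E f(X_1)^{-1/d}\Big),
$$
where $\ell_n$ is the expected length for independent points with the same marginal law. The approximation holds in every dimension and up to the boundary of the long-memory regime. Beyond that boundary, the fluctuations obey the same bound as for independent points; we do not identify their limit law there.

Section 2 contains the main results: Section 2.1 introduces the model, Section 2.2 states the theorems, and Section 2.3 gives a Hilbert space-valued expansion on which the distributional results rest. Section 3 outlines the proofs through three auxiliary results, and Section 4 gives examples. Appendix A collects known facts, and Appendix B contains the proofs.

## 2. Main results

### 2.1 Notation and outline of approach

Throughout, $\vartheta=1-1/d$, and $C$ denotes a constant that may change from line to line. For a finite family $A$ of points, $\mathcal L(A)$ is either the length of the shortest tour or that of the minimal spanning tree, and $\beta$ is the corresponding constant in (1). We write $\mathcal L_n=\mathcal L(X_1,\dots,X_n)$, and $\ell_n(\nu)$ for the expected value of $\mathcal L$ on $n$ independent points with law $\nu$.

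Let $(\xi_i)$ be a stationary Gaussian sequence in $\mathbb R^q$ with standard normal marginal law $\gamma$, and let $\rho(k)=E\,\xi_0\xi_k^{\top}$. We consider $X_i=G(\xi_i)$, where $G:\mathbb R^q\to\mathbb R^d$ is measurable and not almost surely constant. The law of $X_i$ is $\mu$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mu)$ for functions and the operator norm for matrices.

**Assumption 1.** There is $\tau\in(0,1)$ such that $\operatorname{Var}\sum_i\langle c_i,\xi_i\rangle\ge\tau\sum_i|c_i|^2$ for all finitely supported sequences $(c_i)$ in $\mathbb R^q$.

In other words, the spectral density is bounded from below. This is the case for independent copies of long-range dependent fractional Gaussian noise or of fractionally integrated white noise.

For a multi-index $\alpha$, let $H_\alpha$ be the product Hermite polynomial, and set
$$
\bar H_\alpha(\xi)=\frac1n\sum_{i=1}^nH_\alpha(\xi_i),\qquad e_\alpha(x)=E\big(H_\alpha(\xi_0)\mid X_0=x\big).
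$$
As in Dehling and Taqqu (1989), the *Hermite rank* of $G$ is $m=\min\{|\alpha|\ge1:e_\alpha\ne0\}$. The relevant scales are given by
$$
s_{n,j}^2=\frac1{n^2}\sum_{i,k=1}^n\|\rho(i-k)\|^j .
$$

Under Assumption 1 we may use the standard device of splitting off white noise. With $r=\sqrt{1-\tau}$, write
$$
\xi_i=r\zeta_i+\sqrt{1-r^2}\,N_i .\tag{2}
$$
Here the $N_i$ are independent with law $\gamma$, and $(\zeta_i)$ is an independent stationary Gaussian sequence with marginal law $\gamma$ and covariance $\rho(k)/r^2$ at lags $k\neq 0$. Given $\zeta$, the points $X_i$ are independent. We denote the average of their conditional laws by $(1+h_n)\mu$.

Our analysis is based on the decomposition
$$
\mathcal L_n-\ell_n(\mu)=\big[\mathcal L_n-E(\mathcal L_n\mid\zeta)\big]+\big[E(\mathcal L_n\mid\zeta)-\ell_n(\nu_n)\big]+\big[\ell_n(\nu_n)-\ell_n(\mu)\big],\tag{3}
$$
where $\nu_n$ approximates $(1+h_n)\mu$. The first two summands turn out to be negligible, and the third determines the limit.

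### 2.2 Main theorems

We begin with the strong law, which does not require Gaussianity.

**Theorem 2.1.** *Let $(\zeta_i)$ be any stationary ergodic sequence. Suppose that, given $\zeta$, the $X_i$ are independent with laws $P(\zeta_i,\cdot)$ for a probability kernel $P$. Assume that the marginal law $\mu$ has bounded support and that $P(\zeta_1,\cdot)\ll\mu$ almost surely. Then (1) holds. In particular, (1) holds for $X_i=G(\xi_i)$ whenever $G$ is bounded, $(\xi_i)$ is ergodic, and Assumption 1 is satisfied.*

For the fluctuations we need some regularity of the marginal law, but none of $G$.

**Assumption 2.** There is a bounded, connected, open set $\Omega$ such that $\mu$ has a density $f$ that is positive and continuously differentiable on $\Omega$ and vanishes elsewhere.

By Hölder's inequality, $Ef(X_1)^{-2/d}=\int_\Omega f^{1-2/d}$ is then finite.

**Theorem 2.2.** *Let Assumption 1 hold, let $\rho(k)\to0$, and let $G$ be bounded with Hermite rank $m$.*

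*(i) If $\sum_k\|\rho(k)\|^m<\infty$, then $\mathcal L_n-\ell_n(\mu)=O_P(n^{1/2-1/d})$.*

*(ii) If $\sum_k\|\rho(k)\|^m=\infty$ and Assumption 2 holds, then*
$$
\frac{\mathcal L_n-\ell_n(\mu)}{n^\vartheta}=\frac{\beta\vartheta}{n}\sum_{i=1}^n\Big(f(X_i)^{-1/d}-Ef(X_1)^{-1/d}\Big)+o_P(s_{n,m}).
$$

No rate of decay of $\rho$ is required. To obtain explicit limits, we specialize the covariance.

**Assumption 3.** The coordinates of $(\xi_i)$ are independent copies of a scalar sequence with covariance $k^{-D}L(k)$ at lags $k\ge1$, where $0<D<1$ and $L$ is slowly varying.

Under Assumption 3, the variables $n^{|\alpha|D/2}L(n)^{-|\alpha|/2}\bar H_\alpha(\xi)$ with $0<|\alpha|D<1$ converge jointly in distribution to multiple Wiener–Itô integrals $Z_\alpha$ of order $|\alpha|$. These are uncorrelated, with variances $2\alpha!/((1-|\alpha|D)(2-|\alpha|D))$. See Dobrushin and Major (1979), Taqqu (1979), Arcones (1994) and Bai and Taqqu (2013).

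**Corollary 2.1.** *Let Assumptions 1–3 hold, let $mD<1$, and set $c_\alpha=E\big(f(X_0)^{-1/d}H_\alpha(\xi_0)\big)$. Then*
$$
\frac{n^{mD/2}}{L(n)^{m/2}}\cdot\frac{\mathcal L_n-\ell_n(\mu)}{n^\vartheta}\xrightarrow{\ \mathcal D\ }\beta\vartheta\sum_{|\alpha|=m}\frac{c_\alpha}{\alpha!}\,Z_\alpha .
$$

**Remark 2.1.** If some $c_\alpha$ with $|\alpha|=m$ is non-zero, the limit is non-degenerate. It is normal for $m=1$ and non-normal for $m\ge2$. By Theorem 2.2(i), the range $mD<1$ cannot be extended to any $mD>1$. Theorem 2.2(ii) also covers the boundary. For example, if $m=1$ and $\rho(k)\sim k^{-1}I$, it gives a central limit theorem at the scale $n^{1/2-1/d}\sqrt{\log n}$.

For two classical marginal laws the first-order term vanishes, by translation invariance in one case and because $f$ is constant in the other. Under Assumption 3, write $Z_{1,j}$ and $Z_{2,j}$ for the limits associated with $H_1$ and $H_2$ in the $j$-th coordinate. Thus $Z_{1,j}$ is normal and $Z_{2,j}$ has a Rosenblatt law. Let $\Phi$ be the standard normal distribution function, applied coordinatewise.

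**Theorem 2.3.** *Let $q=d$, and let Assumptions 1 and 3 hold.*

*(i) Let $X_i=\xi_i$. If $D<1/2$, then*
$$
\frac{n^D}{L(n)}\Big(\frac{\mathcal L_n}{\ell_n(\gamma)}-1\Big)\xrightarrow{\ \mathcal D\ }\frac1{2d}\sum_{j=1}^d\big(Z_{2,j}-Z_{1,j}^2\big).
$$
*If $D>1/2$, then $\mathcal L_n-\ell_n(\gamma)=O_P(n^{1/2-1/d}\sqrt{\log n})$.*

*(ii) Let $X_i=\Phi(\xi_i)$, so that $X_i$ is uniform on the unit cube. If $D<1/(4d)$, then*
$$
\frac{n^D}{L(n)}\Big(\frac{\mathcal L_n}{\beta n^\vartheta}-1\Big)\xrightarrow{\ \mathcal D\ }-\frac{d-1}{d^2(1-D)(2-D)}\,\chi_d^2 .
$$

**Remark 2.2.** The limit in (i) is non-degenerate. Indeed, by Jensen's inequality,
$$
\operatorname{Var}Z_{2,j}=2\iint_{[0,1]^2}|x-y|^{-2D}\,dx\,dy>2\Big(\iint_{[0,1]^2}|x-y|^{-D}\,dx\,dy\Big)^2=\operatorname{Var}Z_{1,j}^2 .
$$
In contrast to (i), the range of $D$ in (ii) is presumably not optimal. We expect the threshold to be $1/2$, but we have not proved this.

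### 2.3 An expansion of the conditional density in $L^2(\mu)$

The next statement is a version, for vector-valued driving sequences, of the reduction principle for Hilbert space-valued processes of Betken and Dehling (2021). Its proof follows theirs. Set $t_{n,\alpha}=r^{|\alpha|}\bar H_\alpha(\zeta)$.

**Proposition 2.1.** *Under Assumption 1, for every $l\ge1$ and every $\alpha\ne0$,*
$$
E\Big\|h_n-\sum_{1\le|\alpha|<l}\frac{t_{n,\alpha}}{\alpha!}\,e_\alpha\Big\|^2\le C_l\,s_{n,l}^2,\qquad Et_{n,\alpha}^2\le C_\alpha\, s_{n,|\alpha|}^2,\qquad E\big(t_{n,\alpha}-\bar H_\alpha(\xi)\big)^2\le\frac{\alpha!}{n}.
$$
*In particular, $E\|h_n\|^2\le Cs_{n,m}^2$.*

## 3. Outline of proofs and auxiliary results

We first treat the two leading summands in (3). Call $g\in L^2(\mu)$ *admissible* if $\int g\,d\mu=0$, $g\ge-1/2$ and $\|g\|\le1$.

Let $R_n^2$ be the supremum of $E\max_{i\le n}|Y_i|^2$ over all independent $Y_1,\dots,Y_n$ whose laws have an average $(1+u)\mu$ with $\|u\|\le1$. If $\mu$ has bounded support, then $R_n\le C$. If $\mu=\gamma$, then $R_n^2\le C\log n$, because $\int e^{|x|^2/8}(1+u)\,d\gamma\le C$ by the Cauchy–Schwarz inequality.

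**Proposition 3.1.** *Let $n\ge3$, and let $Y_1,\dots,Y_n$ be independent with laws $(1+a_i)\mu$, where $a_i\in L^2(\mu)$. Suppose that $h=\frac1n\sum a_i$ satisfies $\|h\|\le1$, and set*
$$
A^2=\frac1n\sum_{i=1}^n\|a_i\|^2,\qquad B^2=\frac1n\sum_{i=1}^n\big\|a_i1_{\{h<-1/2\}}\big\|^2 .
$$
*Then $\operatorname{Var}\mathcal L(Y_1,\dots,Y_n)\le CR_n^2n^{1-2/d}$, and for every admissible $g$,*
$$
\big|E\mathcal L(Y_1,\dots,Y_n)-\ell_n((1+g)\mu)\big|\le CR_n\,n^\vartheta\Big(\|h-g\|+\frac{1+A+B\log n}{\sqrt n}\Big).
$$
*The constant depends only on $d$.*

The proof combines Lindeberg's replacement method with sampling without replacement. Related comparisons between shuffled and independent samples are due to Stam (1978) and Han and Niles-Weed (2024). The latter assume a finite $\chi^2$-capacity, which the Gaussian location family in (2) does not have.

Applying Proposition 3.1 conditionally on $\zeta$ gives the following.

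**Proposition 3.2.** *Let Assumption 1 hold, let $\rho(k)\to0$, and let $R_n<\infty$. Let $g_n$ be $\zeta$-measurable and admissible with probability tending to one. Then, for some $\kappa>0$,*
$$
n^{-\vartheta}\big|\mathcal L_n-\ell_n((1+g_n)\mu)\big|\le CR_n\|h_n-g_n\|+O_P(R_n\varepsilon_n),\qquad\varepsilon_n=\frac{1+s_{n,m}^\kappa\log n}{\sqrt n}.
$$
*Moreover, $\varepsilon_n=n^{-1/2}+o(s_{n,m})$.*

The third summand in (3) is the delicate one. The perturbation $\nu_n-\mu$ may be far smaller than any known error bound in (1), so we cannot simply replace $n^{-\vartheta}\ell_n$ by its limit. Instead, we realize the perturbation by moving the points. The length is then a minimum of smooth functions of the displacement, and hence nearly concave. As in Griffiths' lemma from statistical mechanics, concavity turns convergence of values into convergence of derivatives.

**Proposition 3.3.** *Let $\mu$ have a finite first moment, let $v_1,\dots,v_k:\mathbb R^d\to\mathbb R^d$ be Lipschitz, and let $T_t=\mathrm{id}+\sum_jt_jv_j$. Suppose that $F_n(t)=n^{-\vartheta}\ell_n(T_t\mu)$ converges for all $t$ near $0$ to a function $F$ that is differentiable at $0$. Then, for every sequence $t_n\to0$,*
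$$
F_n(t_n)-F_n(0)=\langle\nabla F(0),t_n\rangle+o(|t_n|).
$$

Since the sequence is arbitrary, the same expansion holds with error $o_P(|t_n|)$ for random $t_n$ tending to zero in probability.

## 4. Examples

**4.1 Normal and Rosenblatt limits.** Let $q=d$, let Assumptions 1 and 3 hold, and let $G(y)=(\Phi(y_j)^{1/2})_{j\le d}$. Then $f(x)=\prod_j2x_j$ on the open unit cube. The function $f^{-1/d}\circ G$ decreases in each coordinate, so $m=1$ and $c_\alpha<0$ for $|\alpha|=1$. The length is therefore asymptotically normal for all $D<1$.

Replacing $\Phi(y_j)$ by $2\Phi(|y_j|)-1$ leaves the marginal law unchanged but gives $m=2$. For $D<1/2$, the limit is then a negative multiple of $\sum_jZ_{2,j}$.

**4.2 Ergodic sequences with noise.** Let $(V_i)$ be bounded, stationary and ergodic. Let $(W_i)$ be independent of it, i.i.d., bounded and absolutely continuous. Theorem 2.1 applies to $X_i=V_i+W_i$, because the conditional laws are absolutely continuous and almost surely give no mass to $\{f=0\}$. Thus arbitrarily small noise restores (1) in the example of Arlotto and Steele.

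**4.3 Assumption 1 cannot be dropped.** The mechanism of nearly repeated points used by Arlotto and Steele also occurs for Gaussian sequences. Let $K_j=2^{3^j}$ and $\Theta=\sum_{j\ge1}b_j/K_j$, with independent fair bits $b_j$. Take $q=d$, $\rho(k)=E\cos(2\pi k\Theta)\,I$ and $X_i=\Phi(\xi_i)$. The spectral measure has no atoms, so the sequence is ergodic.

Since $K_j\Theta$ lies within $2K_j^{-2}$ of an integer, we have $E|X_{i+lK_j}-X_i|\le ClK_j^{-2}$. For $n=jK_j$, properties (L2) and (L3) below give
$$
E\mathcal L_n\le CK_j^\vartheta+CnjK_j^{-2}=o(n^\vartheta).
$$
Hence (1) fails.

## Appendix A. Euclidean functionals and Hermite expansions

### Euclidean functionals

Repeated points are allowed, and $\mathcal L$ vanishes on families of at most one point. Let $x_1,\dots,x_n$, $n\ge2$, lie in a ball of radius $R$, and let $\delta_i$ be the distance from $x_i$ to the other points. The open balls with centres $x_i$ and radii $\delta_i/2$ are disjoint. Hence
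$$
\sum_i\delta_i^d\le(4R)^d,\qquad\sum_i\delta_i^2\le16R^2n^{1-2/d}.\tag{4}
$$
Both functionals have the following properties.

**(L1)** $\mathcal L(x_1,\dots,x_n)$ is symmetric in the points. It is the minimum of $\sum_{ij\in\Gamma}|x_i-x_j|$ over a finite family of graphs $\Gamma$ that depends only on $n$.

**(L2)** $|\mathcal L(A\cup\{x\})-\mathcal L(A)|\le C\operatorname{dist}(x,A)$ for non-empty $A$. For the tour this is the triangle inequality. For the tree, one merges $x$ with its nearest neighbour and uses that degrees are bounded in terms of $d$.

**(L3)** $|\mathcal L(A\cup B)-\mathcal L(A)|\le CR\,|B|^\vartheta$ if $A\cup B$ lies in a ball of radius $R$. This follows from (L2) and (4) by repeatedly removing one point of a closest pair in $B$.

**(L4)** If $\nu$ has bounded support and its absolutely continuous part has density $p$, then $n^{-\vartheta}\ell_n(\nu)\to\beta\int p^\vartheta$. This follows from (1), (L3) and bounded convergence.

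Property (L4) extends to non-degenerate Gaussian laws $\nu$; compare Rhee (1993). To see this, move all points outside the ball of radius $2^j$ to the origin. Applying (L3) to one dyadic shell after another shows that the expected length changes by at most
$$
C2^j+Cn^\vartheta\sum_{i\ge j}2^i\,\nu(|x|>2^i)^\vartheta .
$$
Now let $n\to\infty$ and then $j\to\infty$.

The last property is needed only for Theorem 2.3(ii). It is contained in Yukich (1998, Chapters 2, 3 and 5), where sharper rates are given.

**(L5)** There is a boundary functional $\mathcal L_B(A,Q)$, defined for points in a cube $Q$, that is translation invariant and scales linearly. For the partition of the unit cube into $M^d$ congruent cubes $Q$, it satisfies
$$
\sum_Q\mathcal L_B(A\cap Q,Q)-CM^{d-1}\le\mathcal L(A)\le\sum_Q\mathcal L(A\cap Q)+CM^{d-1}.
$$
For $k$ independent uniform points in the unit cube, both $E\mathcal L$ and $E\mathcal L_B$ equal $\beta k^\vartheta+O(1+k^{\vartheta-1/(2d)})$.

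### Hermite expansions

We refer to Janson (1997) for the following facts. Let $U,V$ be jointly Gaussian, each with law $\gamma$. Conditional expectation acts on the $j$-th chaos as the $j$-th tensor power of the cross-covariance matrix. Consequently, if $\psi\in L^2(\gamma)$ has no Hermite components of order below $l$, then
$$
|E\psi(U)\psi(V)|\le\|EUV^\top\|^l\,E\psi(U)^2.\tag{5}
$$

The density of $N(rz,(1-r^2)I)$ with respect to $\gamma$ is the Mehler kernel
$$
K(z,y)=(1-r^2)^{-q/2}\exp\Big(\frac{2r\langle z,y\rangle-r^2|z|^2-r^2|y|^2}{2(1-r^2)}\Big)=\sum_\alpha\frac{r^{|\alpha|}}{\alpha!}H_\alpha(z)H_\alpha(y).\tag{6}
$$
The explicit formula shows that $K\in L^p(\gamma\otimes\gamma)$ for all $p<1+1/r$, and hence for some $p>2$.

The Ornstein–Uhlenbeck operator $U_\lambda$ multiplies the $j$-th chaos by $\lambda^j$. By Nelson's inequality, $U_{1/\sqrt5}$ is a contraction from $L^2(\gamma)$ to $L^6(\gamma)$.

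## Appendix B. Proofs

**Proof of Proposition 2.1.** Let $\Pi\psi(x)=E(\psi(\xi_0)\mid X_0=x)$. This operator is a contraction from $L^p(\gamma)$ to $L^p(\mu)$ for every $p\geq 1$. Given $\zeta$, the law of $X_i$ is $(1+a_i)\mu$, where
$$
a_i=\Pi K(\zeta_i,\cdot)-1.\tag{7}
$$
By (6), we have $h_n=\Pi\sum_{\alpha\ne0}t_{n,\alpha}H_\alpha/\alpha!$.

The cross-covariance matrix of $\zeta_i$ and $\zeta_k$ has norm at most $\|\rho(i-k)\|/r^2$. Therefore (5) gives
$$
E\bar H_\alpha(\zeta)^2\le\alpha!\,r^{-2l}s_{n,l}^2\qquad\text{for all }|\alpha|\ge l.
$$
This proves the second assertion. By orthogonality, the left-hand side of the first assertion is at most
$$
\sum_{|\alpha|\ge l}\frac{r^{2|\alpha|}}{\alpha!}E\bar H_\alpha(\zeta)^2\le r^{-2l}(1-r^2)^{-q}s_{n,l}^2 .
$$
Finally, $E(H_\alpha(\xi_i)\mid\zeta)=r^{|\alpha|}H_\alpha(\zeta_i)$, so the third assertion follows from conditional independence. ∎

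**Proof of Proposition 3.1.** The Efron–Stein inequality bounds the variance by the sum of the mean squared changes caused by deleting one point. By (L2) and (4), this sum is at most $CR_n^2n^{1-2/d}$.

Let $\nu=(1+g)\mu$ and $\bar P=(1+h)\mu$. Independently of each other and of the $Y_i$, take a uniform permutation $\pi$ and i.i.d. points $W_1,\dots,W_n$ with law $\nu$. Define
$$
\mathcal C_k=\{Y_{\pi(1)},\dots,Y_{\pi(k-1)},W_{k+1},\dots,W_n\},\qquad
\Delta_k=E\mathcal L(\mathcal C_k\cup\{Y_{\pi(k)}\})-E\mathcal L(\mathcal C_k\cup\{W_k\}).
$$
The difference to be estimated equals $\sum_{k=1}^n\Delta_k$. By (L2), we have $|\Delta_n|\le CR_n\le CR_nn^{\vartheta-1/2}$.

Now let $k<n$ and $j=n-k+1\ge2$. Given $\mathcal C_k$ and $\pi(1),\dots,\pi(k-1)$, the point $Y_{\pi(k)}$ has law $(1+h^{(k)})\mu$. Here $h^{(k)}$ is the average of the $j$ functions $a_i$ whose indices have not yet been used. Subtracting $\mathcal L(\mathcal C_k)$ from both terms of $\Delta_k$ and using (L2), we get
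$$
|\Delta_k|\le C\,E\int\operatorname{dist}(x,\mathcal C_k)\,|h^{(k)}(x)-g(x)|\,\mu(dx).\tag{8}
$$

Set $\lambda_k=\big((k-1)\bar P+(n-k)\nu\big)/(n-1)$. For every Borel set $S$, Maclaurin's inequality and the inequality between arithmetic and geometric means give
$$
P(\mathcal C_k\cap S=\emptyset)\le(1-\bar P(S))^{k-1}(1-\nu(S))^{n-k}\le(1-\lambda_k(S))^{n-1}.
$$
Thus $\operatorname{dist}(x,\mathcal C_k)$ is stochastically smaller than the distance from $x$ to $n-1$ independent points with law $\lambda_k$. Applying (4) to $n$ such points and using exchangeability, we obtain
$$
E\int\operatorname{dist}(x,\mathcal C_k)^2\,\lambda_k(dx)\le16R_n^2\,n^{-2/d}.\tag{9}
$$

The density $p_k=d\lambda_k/d\mu$ is at least $j/(4n)$ everywhere, and at least $1/2$ on $\{h\ge-1/2\}$. The variance formula for sampling without replacement gives, pointwise,
$$
E(h^{(k)}-h)^2\le\frac1{jn}\sum_ia_i^2.
$$
It follows that
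$$
\Big(E\int\frac{(h^{(k)}-g)^2}{p_k}\,d\mu\Big)^{1/2}\le2\sqrt{\frac nj}\,\|h-g\|+\sqrt{\frac2j}\,A+\frac{2\sqrt n}{j}\,B.\tag{10}
$$
By (8) and the Cauchy–Schwarz inequality, $|\Delta_k|$ is at most $C$ times the square root of (9) times (10). Summing over $j=2,\dots,n$ yields
$$
\sum_{k<n}|\Delta_k|\le CR_nn^{-1/d}\big(n\|h-g\|+\sqrt n\,A+\sqrt n\,B\log n\big),
$$
which completes the proof. ∎

**Proof of Proposition 3.2.** Since $\rho(k)\to0$, we have $s_{n,m}\to0$. Hence $\|h_n\|\le1$ with probability tending to one. On this event we apply Proposition 3.1 conditionally on $\zeta$, with $a_i$ as in (7). Its variance bound contributes a term $O_P(R_nn^{-1/2})$.

Choose $p>2$ with $K\in L^p(\gamma\otimes\gamma)$. Then $E\int|a_i|^p\,d\mu\le C$, and therefore $A=O_P(1)$. With $\kappa=1-2/p$, the inequalities of Hölder and Chebyshev give
$$
EB^2\le C\big(E\,\mu(h_n<-1/2)\big)^\kappa\le C\big(E\|h_n\|^2\big)^\kappa\le Cs_{n,m}^{2\kappa}.
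$$
This proves the first claim.

For the second claim, note that $n^{-1/2}\le s_{n,m}\le1$. The ratio of $n^{-1/2}s_{n,m}^\kappa\log n$ to $s_{n,m}$ is at most $n^{-1/4}\log n$ if $s_{n,m}\ge n^{-1/4}$, and at most $n^{-\kappa/4}\log n$ otherwise. ∎

**Proof of Proposition 3.3.** Let $M>0$ be a Lipschitz constant, in operator norm, of the matrix field $(v_1,\dots,v_k)$. Fix $x\ne y$ and put $\psi(t)=|T_tx-T_ty|$. On the ball $|t|\le1/(8M)$,
$$
\tfrac12|x-y|\le\psi\le\tfrac32|x-y|,\qquad|\nabla\psi|\le M|x-y|,\qquad0\preceq\nabla^2\psi\preceq2M^2|x-y|\,I.
$$
On this ball, the Hessian of $(1-4M^2|t|^2)\psi(t)$ is therefore bounded above by
$$
\big(-4M^2+16M^3|t|+2M^2\big)|x-y|\,I\preceq0 .
$$
Sums, minima and expectations of concave functions are concave. By (L1), the function $\tilde F_n(t)=(1-4M^2|t|^2)F_n(t)$ is thus concave on the ball.

Near $0$, these functions converge pointwise to a concave function that is differentiable at $0$ with gradient $\nabla F(0)$. By Rockafellar (1970, Theorem 24.5), if $z_n\to0$, then any supergradients of $\tilde F_n$ at $z_n$ converge to $\nabla F(0)$. Let $y_n$ and $y_n'$ be supergradients at $0$ and at $t_n$. Concavity gives
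$$
\langle y_n',t_n\rangle\le\tilde F_n(t_n)-\tilde F_n(0)\le\langle y_n,t_n\rangle .
$$
Since $F_n(t_n)\le\frac32F_n(0)\le C$, we also have $\tilde F_n(t_n)-F_n(t_n)=O(|t_n|^2)$. The claim follows. ∎

**Proof of Theorem 2.1.** Let $p(z,\cdot)$ be a jointly measurable density of $P(z,\cdot)$ with respect to $\mu$. For $M\ge1$, set
$$
\eta(z)=\int(p(z,\cdot)-M)_+\,d\mu,\qquad\eta=E\eta(\zeta_1).
$$
Then $\eta\to0$ as $M\to\infty$, and we take $M$ so large that $\eta<1$.

Independently for each $i$, keep $X_i$ with probability $\min(1,M/p(\zeta_i,X_i))$, and otherwise replace it by a fresh point with law $\mu$. Let $\tilde{\mathcal L}_n$ be the resulting length. By the ergodic theorem and the strong law for conditionally independent bounded variables, the proportion of replaced points tends to $\eta$. Hence (L3) gives, almost surely,
$$
\limsup_n\, n^{-\vartheta}|\mathcal L_n-\tilde{\mathcal L}_n|\le C\eta^\vartheta .
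$$

Given $\zeta$, the new points are independent with densities $1+a_i=\min(p(\zeta_i,\cdot),M)+\eta(\zeta_i)$, and $|a_i|\le M$. By the ergodic theorem in $L^2(\mu)$, the average of the $a_i$ converges almost surely to $\eta-w$, where $w=E(p(\zeta_1,\cdot)-M)_+$. Since $0\le w\le1$ and $\int w\,d\mu=\eta$, we have $\|\eta-w\|^2\le\eta$. Proposition 3.1 with $g=0$ now yields, almost surely,
$$
\limsup_n\,n^{-\vartheta}\big|E(\tilde{\mathcal L}_n\mid\zeta)-\ell_n(\mu)\big|\le C\sqrt\eta .
$$

By the same proposition, the conditional variance of $n^{-\vartheta}\tilde{\mathcal L}_n$ is $O(1/n)$. The Borel–Cantelli lemma therefore removes the conditional expectation along the squares $n=k^2$. Property (L3) fills the gaps between consecutive squares. Letting $M\to\infty$ and using (L4), we obtain (1).

For the last assertion, use (2) and (7). A stationary Gaussian sequence is ergodic exactly when its spectral measure has no atoms, so $\zeta$ inherits ergodicity from $\xi$. ∎

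**Proof of Theorem 2.2.** Write $s_n=s_{n,m}$, and recall that $R_n\le C$. In case (i) we have $s_n=O(n^{-1/2})$. The claim then follows from Proposition 3.2 with $g_n=0$, together with Proposition 2.1.

In case (ii) we have $ns_n^2\to\infty$. Since $\rho(k)\to0$, for every $\delta>0$ we have $s_{n,m+1}^2\le\delta s_n^2+C_\delta/n$. Thus $n^{-1/2}$, $s_{n,m+1}$ and $\varepsilon_n$ are all $o(s_n)$.

*Step 1: approximation by divergences.* The functions $-\operatorname{div}(w)/f$, with $w\in C_c^\infty(\Omega,\mathbb R^d)$, form a dense subspace of the centred elements of $L^2(\mu)$. Indeed, a function orthogonal to all of them is locally integrable on $\Omega$ and has zero distributional gradient. Since $\Omega$ is connected, it is constant.

Fix $\delta>0$. For each $|\alpha|=m$, choose $w_\alpha$ such that $\tilde e_\alpha=-\operatorname{div}(w_\alpha)/f$ satisfies $\|\tilde e_\alpha-e_\alpha/\alpha!\|\le\delta$.

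*Step 2: the deformation.* The fields $v_\alpha=w_\alpha/f$ are continuously differentiable and compactly supported in $\Omega$. For small $t$, the map $T_t=\mathrm{id}+\sum t_\alpha v_\alpha$ is a $C^1$-diffeomorphism that equals the identity outside a fixed compact subset of $\Omega$. The measure $T_t\mu$ has Lebesgue density $(f/\det DT_t)\circ T_t^{-1}$. Expanding this density gives $T_t\mu=(1+g_t)\mu$, where
$$
g_t=\sum_{|\alpha|=m}t_\alpha\tilde e_\alpha+o(|t|)\qquad\text{uniformly on }\Omega.\tag{11}
$$
In particular, $g_t$ is admissible for small $t$. By (L4),
$$
n^{-\vartheta}\ell_n(T_t\mu)\to F(t)=\beta\int(1+g_t)^\vartheta f^{-1/d}\,d\mu .
$$
By (11), $F$ is differentiable at $0$ with partial derivatives $\Lambda(\tilde e_\alpha)$, where
$$
\Lambda(e)=\beta\vartheta\int e\,f^{-1/d}\,d\mu
$$
is a bounded linear functional on $L^2(\mu)$.

*Step 3: conclusion.* Let $t_n=(t_{n,\alpha})_{|\alpha|=m}$, so that $|t_n|=O_P(s_n)$. Proposition 2.1 with $l=m+1$, together with (11), gives
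$$
\|h_n-g_{t_n}\|\le C\delta|t_n|+o_P(s_n).
$$
Combining Propositions 3.2 and 3.3, we obtain
$$
\Big|\frac{\mathcal L_n-\ell_n(\mu)}{n^\vartheta}-\sum_{|\alpha|=m}\frac{\Lambda(e_\alpha)}{\alpha!}\,t_{n,\alpha}\Big|\le C\delta|t_n|+o_P(s_n),
$$
with $C$ independent of $\delta$. Since $\delta$ is arbitrary, the left-hand side is $o_P(s_n)$. We have $\Lambda(e_\alpha)=\beta\vartheta c_\alpha$ and $t_{n,\alpha}=\bar H_\alpha(\xi)+O_P(n^{-1/2})$. Therefore
$$
\frac{\mathcal L_n-\ell_n(\mu)}{n^\vartheta}=\beta\vartheta\sum_{|\alpha|=m}\frac{c_\alpha}{\alpha!}\,\bar H_\alpha(\xi)+o_P(s_n).\tag{12}
$$

Finally, $f^{-1/d}\circ G\in L^2(\gamma)$ has Hermite coefficients $c_\alpha$, and these vanish for $1\le|\alpha|<m$. By (5), its components of order above $m$ contribute $O_P(s_{n,m+1})$ to the sample mean. So (12) is equivalent to the assertion. ∎

**Proof of Corollary 2.1.** By Karamata's theorem, $s_{n,m}^2\asymp n^{-mD}L(n)^m$. The claim follows from (12) and the joint convergence of the normalized $\bar H_\alpha(\xi)$. ∎

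**Proof of Theorem 2.3.** Under Assumption 3 we have $s_{n,j}=n^{-\min(jD,1)/2+o(1)}$. More precisely, $s_{n,j}^2\asymp n^{-jD}L(n)^j$ if $jD<1$, and $s_{n,j}=O(n^{-1/2})$ if $jD>1$. In particular, $\varepsilon_n=O(n^{-1/2})$. Jensen's inequality gives $s_{n,1}^2\le s_{n,2}$.

*(i)* Here $\mu=\gamma$ and $e_\alpha=H_\alpha$. The measure $(1+h_n)\gamma$ has mean $b=r\bar\zeta$ and covariance matrix $I+S$, where $\bar\zeta=\frac1n\sum_i\zeta_i$ and
$$
S=r^2\Big(\frac1n\sum_{i=1}^n\zeta_i\zeta_i^\top-I\Big)-bb^\top .
$$
By Proposition 2.1, $\lambda=2(|b|+\|S\|^{1/2})$ is $O_P(s_{n,2}^{1/2})$. We work on the event that $\lambda$ is small.

Write $\nu=N(b,I+S)=(1+g)\gamma$. Then $g=U_\lambda g^*$, where $(1+g^*)\gamma=N(b/\lambda,I+S/\lambda^2)$. Since $|b|/\lambda\le1/2$ and $\|S\|/\lambda^2\le1/4$, the centred function $g^*$ satisfies $\|g^*\|\le C$. Consequently, the components of $g$ of order at least three have total norm at most $C\lambda^3$. By Nelson's inequality, also $\|g\|_{L^6(\gamma)}\le C\lambda$.

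The components of $g$ and $h_n$ of order at most two coincide, because the two measures have the same first and second moments. Proposition 2.1 thus gives $\|h_n-g\|=O_P(s_{n,3}+\lambda^3)$.

The function $g$ need not be admissible. Let $w=(-1/4-g)_+$, and define $\tilde g$ by
$$
1+\tilde g=\frac{1+g+w}{1+\int w\,d\gamma}.
$$
Since $w\le16|g|^3$, we have $\|\tilde g-g\|\le C\lambda^3$, and $\tilde g$ is admissible for small $\lambda$.

Apply Proposition 3.2 with $g_n=\tilde g$. Apply also Proposition 3.1 with all $a_i$ equal to $g$, for which $A,B\le C\lambda$ and $\lambda\log n=o_P(1)$. Together these give
$$
n^{-\vartheta}|\mathcal L_n-\ell_n(\nu)|=O_P\Big(\sqrt{\log n}\,\big(s_{n,3}+s_{n,2}^{3/2}+n^{-1/2}\big)\Big).\tag{13}
$$

By translation invariance, $\ell_n(\nu)=\ell_n(T_t\gamma)$, where $T_tx=x+tx$ and
$$
t=(I+S)^{1/2}-I=S/2+O(\|S\|^2).
$$
For this family of maps, the Gaussian case of (L4) gives $F(t)=F(0)\,|\det(I+t)|^{1/d}$ with $F(0)>0$. Proposition 3.3 therefore yields
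$$
\frac{\ell_n(\nu)}{\ell_n(\gamma)}-1=\frac{\operatorname{tr}S}{2d}+o_P(s_{n,2}).\tag{14}
$$
Writing $\xi^j$ for the $j$-th coordinate sequence, Proposition 2.1 shows that
$$
\operatorname{tr}S=\sum_{j=1}^d\big(\bar H_2(\xi^j)-\bar H_1(\xi^j)^2\big)+O_P(n^{-1/2}).
$$
If $D<1/2$, the bound in (13) is $o_P(s_{n,2})$, and the limit theorem follows from (14). If $D>1/2$, then $s_{n,2}$ and $s_{n,3}$ are $O(n^{-1/2})$, and (13) and (14) give the stated bound.

*(ii)* Here $\mu$ is Lebesgue measure on the unit cube and $e_\alpha=H_\alpha\circ\Phi^{-1}$. Partition the cube into $M^d$ congruent cubes, with $M=\lceil n^{2D}\rceil$. Let $\tilde e_\alpha$ be the step function obtained by averaging $e_\alpha$ over each of them.

For $j=1,2$ and $0<x\le1/2$, the function $H_j\circ\Phi^{-1}$ is $O(\log(1/x))$ and its derivative is $O(1/x)$. Symmetric bounds hold near $1$. Hence, for $1\le|\alpha|\le2$,
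$$
\|\tilde e_\alpha\|_\infty\le C\log M,\qquad\|\tilde e_\alpha-e_\alpha\|\le CM^{-1/3}.
$$
Set $g_n=\sum_{1\le|\alpha|\le2}t_{n,\alpha}\tilde e_\alpha/\alpha!$ and $\bar\xi=\frac1n\sum_i\xi_i$. Proposition 2.1 gives $\|g_n\|_\infty=o_P(1)$, as well as
$$
\|g_n\|=|\bar\xi|+o_P(s_{n,1}),\qquad\|h_n-g_n\|=O_P\big(s_{n,3}+s_{n,1}M^{-1/3}\big)=o_P\big(n^{-D}L(n)\big).
$$

Let $g$ be any admissible step function on this partition with $|g|\le1/2$, and put $k=n/M^d$. For a sample from $(1+g)\mu$, the number of points in a cube $Q$ is binomial with mean $k(1+g|_Q)$. Given this number, the points in $Q$ are independent and uniform. By (L5) and scaling,
$$
n^{-\vartheta}\ell_n((1+g)\mu)=\beta\int(1+g)^\vartheta\,d\mu+O(k^{-1/(2d)}),
$$
uniformly in $g$. The error is $O(n^{D-1/(2d)})$, which is $o(n^{-D}L(n))$ because $D<1/(4d)$.

Proposition 3.2 and a second-order Taylor expansion of $(1+g_n)^\vartheta$ now yield
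$$
\frac{\mathcal L_n}{\beta n^\vartheta}-1=-\frac{d-1}{2d^2}\,|\bar\xi|^2+o_P\big(n^{-D}L(n)\big).
$$
The coordinates of $n^{D/2}L(n)^{-1/2}\bar\xi$ are independent centred normal variables whose variances tend to $2/((1-D)(2-D))$. This proves the claim. ∎
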